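# Exact Hyperbolic Extrapolation and the Optimal Cost of Combining Symmetry Verification with Quasi-probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry verification lowers the sampling cost of quasi-probability error mitigation, but detectable errors whose syndromes cancel leave a bias. Hyperbolic extrapolation removes this bias only for a single symmetry and an observable that decays as a single exponential. In this Article we remove both restrictions by deliberately inserting detectable errors. The resulting estimator is exactly unbiased at every error rate, and we prove that it is optimal among all gate-independent protocols based on Pauli insertion, including adaptive, nonlinear and biased ones. For one symmetry we find the optimal cost in closed form up to a mean detectable error count $\mu_d\approx2.36$. Post-selection followed by noise inversion turns out to be optimal only up to $\mu_d\approx0.646$. At large error counts, the optimal cost is $\exp[4\mu_0+(2+4/\pi)\mu_d]$ up to polynomial factors, where $\mu_0$ is the mean undetectable error count. This holds for any fixed number of symmetries and any distribution of syndromes. For uniformly distributed syndromes, we show that the exponent falls to its smallest possible value of $1$ precisely when there are $1/\ln2$ symmetries per expected error.

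## I. Introduction

Until error correction becomes affordable, the accuracy of a quantum computation has to be bought with extra circuit runs. Quasi-probability, also called probabilistic error cancellation [1–3], removes known Pauli noise completely. It multiplies the number of runs by $e^{4\mu}$, where $\mu$ is the mean circuit error count. Symmetry verification [4, 5] is far cheaper, but it misses every combination of errors with trivial total syndrome. One would like to have the accuracy of the first technique at a price closer to that of the second.

Cai [6] combined the two by cancelling the undetectable errors with quasi-probability and then recombining the runs that pass and fail a symmetry check. This *hyperbolic extrapolation* is exact when the observable decays as one exponential. The same work showed that the decay is in general multi-exponential, and it left the case of several symmetries open.

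Later work has mostly kept only the runs that pass. Papič *et al.* [7] and O'Leary *et al.* [8] cancel the individually undetectable errors. Yuan *et al.* [9] and Fischer *et al.* [10] invert the post-selected noise perturbatively, which leaves a bias at the first neglected order. Non-trivial syndromes have been used to mitigate logical errors in error-corrected circuits [11, 12]. General lower bounds [13–15] show that the cost of mitigation is exponential, and that quasi-probability is optimal for dephasing noise without checks [13]. They do not determine how much a symmetry can save.

Here we determine this saving. We construct an exactly unbiased estimator for any number of symmetries and exponential components, and show that its optimised cost is the true minimum for a broad class of protocols. We then evaluate that minimum for one symmetry, for several symmetries, and for a number of symmetries that grows with $\mu$. Two ingredients are borrowed: the use of failed runs comes from Ref. [6], and the organisation of quasi-probability by the number of errors inserted in the whole circuit appears in Refs. [16, 17]. The analytic tools are classical [18, 19].

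## II. Symmetry Verification under Pauli Noise

Consider a circuit whose input lies in a known joint eigenspace of commuting Pauli symmetries $S_1,\dots,S_m$, and whose components commute with them. Each run measures the symmetries together with a Pauli observable $O$ that commutes with them. The outcome of $O$ is $o=\pm1$, and our target is its noiseless mean $\langle O\rangle$.

We take the noise to be a product of channels $\exp[\lambda_j(\mathcal E_j-\mathcal I)]$ with known rates $\lambda_j\ge0$, where $\mathcal E_j$ applies a Pauli error at a given location [3]. Error $j$ thus occurs a Poisson number of times. This form covers depolarising noise and the other group errors of Ref. [6] exactly, so no large-circuit limit is needed. As usual, inserted Pauli gates are taken to be noiseless.

Each error has a syndrome $s_j\in\mathbb Z_2^m$, which records the symmetries it anticommutes with. The measured syndrome is the sum over all errors present. We sort the errors into classes by syndrome and write

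$$
\mu_s=\sum_{j:\,s_j=s}\lambda_j,\qquad \mu=\sum_s\mu_s,\qquad \mu_d=\mu-\mu_0 .
$$

Classes with $\mu_s=0$ are dropped. A vector of error counts $n=(n_s)$ has size $|n|=\sum_s n_s$ and syndrome $\sigma(n)=\sum_s n_s s$. The hardware produces the counts $l$ with probability $P_l=e^{-\mu}\prod_s\mu_s^{l_s}/l_s!$, and we write $p_\sigma$ for the probability that $\sigma(l)=\sigma$.

Let $\langle O_n\rangle$ be the mean outcome when there are exactly $n_s$ errors of each class $s$, drawn independently with probabilities $\lambda_j/\mu_s$. We will use only

$$
\langle O_0\rangle=\langle O\rangle,\qquad |\langle O_n\rangle|\le1 .
$$

To see what goes wrong with hyperbolic extrapolation, take one symmetry, $\mu_0=0$ and a multi-exponential decay $\langle O_n\rangle=\sum_rA_rz_r^{\,n}$. Here $z_r=1-\gamma_r$, with $\gamma_r$ the decay rates. Up to a factor $e^{-\mu}$, the passed and failed runs contribute $\sum_rA_r\cosh\mu z_r$ and $\sum_rA_r\sinh\mu z_r$. Ref. [6] estimates $\langle O\rangle^2$ by the difference of their squares, which is

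$$
\sum_{r,r'}A_rA_{r'}\cosh\big(\mu(\gamma_r-\gamma_{r'})\big).
$$

This differs in general from $(\sum_rA_r)^2$, and it can even be negative.

The cross terms arise because the estimator is quadratic in the data. However, inserting one random detectable error multiplies the $r$th component by $z_r$. We can therefore apply any absolutely convergent power series in $z_r$ to all components at once, without knowing their decay rates.

## III. Quasi-probability with Detectable Insertions

Introduce one variable $z_s$ for each class, and let $w=\sum_s\mu_sz_s$, so that $e^{w}=e^\mu\sum_lP_lz^l$. For a real power series $q=\sum_kq_kz^k$ we write $\|q\|=\sum_k|q_k|$, which is a submultiplicative norm. Let $\Pi$ be the map that keeps only the monomials $z^n$ with $\sigma(n)=0$.

Given $q$ with $\|q\|<\infty$, we perform each run as follows.

1. Draw a count vector $k$ with probability $\pi_k\propto|q_k|\sqrt{p_{\sigma(k)}}$.
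2. Insert $k_s$ errors of each class $s$, drawn independently with probabilities $\lambda_j/\mu_s$.
3. If the measured syndrome is zero, output $e^\mu q_k\,o/\pi_k$. Otherwise output $0$.

The syndrome in step 3 is *not* corrected for the insertions. When $\sigma(k)\neq0$, we keep exactly those runs in which the hardware errors cancel the inserted syndrome. Post-selection would have discarded these runs.

Inserted and hardware errors within a class have the same distribution, so the mean output is

$$
e^\mu\sum_{\sigma(k+l)=0}q_kP_l\langle O_{k+l}\rangle=\sum_n\big(\Pi[qe^{w}]\big)_n\langle O_n\rangle .
$$

Hence the estimator is unbiased for every circuit and observable provided that

$$
\Pi[q\,e^{w}]=1. \tag{1}
$$

Its second moment, which we take as the sampling cost factor, is

$$
C(q)=e^{2\mu}\Big(\sum_k|q_k|\sqrt{p_{\sigma(k)}}\Big)^2 . \tag{2}
$$

The choice $q=e^{-w}$ always satisfies Eq. (1) and costs at most $e^{4\mu}$, the price of pure quasi-probability. The choice $q=1/\Pi[e^w]$, when its norm is finite, inverts the post-selected noise. This is the inverse that Refs. [9, 10] construct order by order. We define the optimal cost as

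$$
C^*=\min\{C(q):\ \Pi[qe^w]=1\}. \tag{3}
$$

Finding $\sqrt{C^*}$ is a linear program whose only inputs are the rates $\mu_s$. Since Eq. (1) forces $q_0=1$, we always have

$$
C^*\ge e^{2\mu}p_0\ge e^{\mu}. \tag{4}
$$

## IV. Minimal Number of Circuit Runs

One might hope to beat Eq. (3) by fitting a nonlinear model, adapting to the data or tolerating some bias. To test this, consider any protocol of the following kind:

- It knows the complete noise model, but not the gates of the circuit.
- Before each run it inserts arbitrary Pauli gates at the error locations, chosen using all earlier outcomes.
- It records the syndrome and $o$ in every run, and finally returns an arbitrary function of the record.

This class contains symmetry verification and quasi-probability. It also contains exponential, multi-exponential and hyperbolic extrapolation, because amplified noise can be simulated by random insertions.

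Let $R(\epsilon)$ be the least number of runs with which such a protocol attains root-mean-square error at most $\epsilon$ on all circuits with the given $\mu_s$. As proven in Appendix B, for every $0<\epsilon<1/\pi$,

$$
\boxed{\;C^*\Big(\frac1\epsilon-\pi\Big)^2\le R(\epsilon)\le\Big\lceil\frac{C^*}{\epsilon^2}\Big\rceil .\;} \tag{5}
$$

The upper bound is attained by averaging the estimator of Sec. III. Thus $C^*$ is the exact asymptotic cost factor for the whole class, including its constant prefactor. The rest of this Article evaluates it.

## V. Multi-exponential Hyperbolic Extrapolation

We begin with one symmetry and $\mu_0=0$, and denote the optimal cost by $C_1(\mu)$. Section VI will show that undetectable errors multiply it by exactly $e^{4\mu_0}$.

Write $q=a+b$, with $a$ even and $b$ odd in the single variable $z$. Equations (1) and (2) become

$$
a(z)\cosh\mu z+b(z)\sinh\mu z=1, \tag{6}
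$$

$$
C(q)=e^{\mu}\Big(\|a\|\sqrt{\cosh\mu}+\|b\|\sqrt{\sinh\mu}\Big)^2 .
$$

Equation (6) is a linear replacement for the identity $\cosh^2-\sinh^2=1$ used in Ref. [6]. The series $a$ weights the runs with an even number of hardware errors, and $b$ those with an odd number.

Discarding the odd runs forces $a=1/\cosh\mu z$. Its norm is $\sec\mu$ for $\mu<\pi/2$ and is infinite from there on. At the other extreme, we can set $a=1$, which gives

$$
q(z)=1-\tanh\frac{\mu z}{2},\qquad \|b\|=\tan\frac\mu2\quad(\mu<\pi). \tag{7}
$$

Let $\mu_1\approx0.646$ and $\mu_2\approx2.361$ be the two roots of $\tan^2\mu=\tanh\mu$ in $(0,\pi)$. Appendix C1 shows that these two estimators are exactly optimal on consecutive intervals:

$$
\boxed{\;C_1(\mu)=\begin{cases}
e^{\mu}\cosh\mu\,\sec^2\mu, & 0<\mu\le\mu_1,\\[4pt]
e^{\mu}\big(\sqrt{\cosh\mu}+\sqrt{\sinh\mu}\,\tan\frac\mu2\big)^2, & \mu_1\le\mu\le\mu_2 .
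\end{cases}\;} \tag{8}
$$

Since $\sec\mu=1+\tan\mu\tan(\mu/2)$, the second expression is strictly smaller than the first for $\mu_1<\mu<\pi/2$. Post-selection followed by inversion is therefore optimal if and only if $\mu\le\mu_1$.

For large $\mu$ we need a solution without poles. In terms of $F=qe^{\mu z}$, Eq. (6) reads

$$
F(z)+F(-z)=2. \tag{9}
$$

So $F'$ is even. For $q$ to be small, $F'$ must be small on the left half of the unit circle, and evenness then makes it small on the right half too. This suggests using

$$
h(z)=-\frac4\pi\sum_{j\ge1}\frac{(-1)^{j+1}z^{2j}}{4j^2-1},\qquad \operatorname{Re}h(e^{i\theta})=\frac2\pi-|\cos\theta|, \tag{10}
$$

where the second formula is the Fourier series of $|\cos\theta|$. We set

$$
q^{(\mu)}(z)=\frac{2e^{-\mu z}}{Z}\int_{-1}^{z}e^{\mu h(\zeta)}\,d\zeta,\qquad Z=\int_{-1}^1e^{\mu h(x)}\,dx . \tag{11}
$$

Because $h$ is even, this solves Eq. (9) for every $\mu$. Appendix C2 proves

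$$
\|q^{(\mu)}\|\le10(1+\mu)\,e^{2\mu/\pi}, \tag{12}
$$

and Appendix C3 proves that no solution has a smaller exponent. Together they give, for all $\mu>0$,

$$
\frac{e^{\kappa\mu}}{100(1+\mu)^2}\le C_1(\mu)\le100(1+\mu)^2e^{\kappa\mu},\qquad \kappa=2+\frac4\pi\approx3.27 . \tag{13}
$$

A single parity check thus lowers the exponent from $4$ to $\kappa$ with no assumption on the decay curve. For comparison, the cost formula of Ref. [6] grows as $e^{(4-2\gamma)\mu}$ and applies to a single decay rate $\gamma$. Equation (11) is exponentially cheaper than that formula when $\gamma<1-2/\pi$.

## VI. Multiple Symmetries

With several symmetries, one error can flip several checks, so the checks cannot simply be treated separately. We instead assign each detectable error to the *first* symmetry that it violates.

Let $T_i$ be the set of syndromes whose first nonzero bit is bit $i$, and define

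$$
\nu_i=\sum_{s\in T_i}\mu_s,\qquad u_i=\frac1{\nu_i}\sum_{s\in T_i}\mu_sz_s .
$$

Indices with $\nu_i=0$ are omitted. For any one-symmetry solutions $q^{(\nu_i)}$, such as Eq. (7) or Eq. (11), take

$$
q=e^{-\mu_0z_0}\prod_iq^{(\nu_i)}(u_i). \tag{14}
$$

Then $qe^w=\prod_iF_i(u_i)$, where each $F_i-1$ is odd by Eq. (9). Consider a non-constant monomial in this product, and let $i$ be the first factor that contributes a non-constant term. The monomial contains an odd number of errors from $T_i$ and none from earlier sets, while errors from later sets commute with $S_i$. It therefore violates $S_i$ and is removed by $\Pi$. This proves Eq. (1).

The estimator is easy to sample. One draws an insertion count for each $i$ and then draws that many errors from $T_i$, so no list of syndrome-cancelling combinations is needed. Drawing the counts in proportion to the absolute coefficients already gives a second moment of at most $e^{2\mu+2\mu_0}\prod_i\|q^{(\nu_i)}\|^2$.

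Combining this with Eq. (12), and with the lower bound of Appendix D, we obtain

$$
e^{4\mu_0}\prod_{s\ne0}C_1(\mu_s)\le C^*\le e^{4\mu_0+\kappa\mu_d}\prod_i100(1+\nu_i)^2 . \tag{15}
$$

The left inequality is an equality whenever the nonzero syndromes that occur are linearly independent. This includes the case of one symmetry.

Let $N\ge1$ be the number of distinct nonzero syndromes that occur. We apply Eq. (13), the inequality $1+\nu_i\le\prod_{s\in T_i}(1+\mu_s)$ and the concavity of the logarithm, and find

$$
\boxed{\;\Big|\ln C^*-4\mu_0-\Big(2+\frac4\pi\Big)\mu_d\Big|\le2N\ln\Big[10\Big(1+\frac{\mu_d}N\Big)\Big].\;} \tag{16}
$$

Whenever $N=o(\mu_d)$, and in particular for any fixed number of symmetries, the optimal exponent per detectable error is exactly $2+4/\pi$. In this regime an extra symmetry helps at leading order only by making more errors detectable. Distinguishing between errors that were already detectable gains nothing in the exponent.

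## VII. Uniformly Distributed Syndromes

Equation (4) allows an exponent as low as $1$, so we may ask how many symmetries are needed to reach it. Consider uniformly distributed syndromes, $\mu_s=\mu/2^m$ for all $s\in\mathbb Z_2^m$. Let $\mu\to\infty$ with $(m\ln2)/\mu\to\alpha$, and define

$$
\phi(y)=\frac1{2\pi}\int_0^{2\pi}\max(\cos\theta-y,0)\,d\theta .
$$

For $|y|\le1$ this equals $(\sqrt{1-y^2}-y\arccos y)/\pi$. For $0<\alpha\le1$, let $\xi(\alpha)$ be the solution of $\xi=\phi(\alpha-\xi)$. Appendix E proves

$$
2-\alpha+2\phi(\alpha)\le\liminf\frac{\ln C^*}\mu\le\limsup\frac{\ln C^*}\mu\le2-\alpha+2\xi(\alpha). \tag{17}
$$

The lower bound also holds at $\alpha=0$, and for $\alpha\ge1$ the limit equals $1$. There are three consequences.

- With $m=o(\mu)$ symmetries, the exponent stays at or above $2+2/\pi\approx2.64$.
- The exponent equals $1$ if and only if $\alpha\ge1$. At finite size, $e^\mu\le C^*\le6e^\mu$ as soon as $m\ge\mu/\ln2+1$.
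- Just below this threshold, both bounds equal $2-\alpha+\frac{4\sqrt2}{3\pi}(1-\alpha)^{3/2}+O((1-\alpha)^2)$.

By contrast, $m$ checks that each monitor a separate $1/m$ of the errors cost exactly $C_1(\mu/m)^m$. At $m=\mu/\ln2$, Eq. (8) gives them the exponent $2.03$ rather than $1$.

## VIII. Cost Comparison for Fermi–Hubbard Circuits

The example of Ref. [6] has two-qubit depolarising noise with mean error count $\bar\mu$, and verifies the fermion number parity. In the large-circuit limit used there, $\mu_d=\bar\mu/2$ and $\mu_0=7\bar\mu/16$, so the optimal cost is $e^{7\bar\mu/4}C_1(\bar\mu/2)$. The table evaluates the closed-form cost factors. No simulation is involved.

| $\bar\mu$ | Pure quasi-probability | Post-selection with inversion to all orders | **This work** | Hyperbolic extrapolation [6], $\gamma=1/2$ (biased) |
|---|---|---|---|---|
| 1 | 42.5 | 13.9 | **13.9** | 12.1 |
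| 2 | 1808 | 476 | **303** | 214 |
| 3 | $7.7\times10^4$ | $4.0\times10^5$ | $\mathbf{7.1\times10^3}$ | $4.7\times10^3$ |
| 4 | $3.3\times10^6$ | diverges | $\mathbf{2.0\times10^5}$ | $1.1\times10^5$ |

Ref. [6] reports mean biases of about $3\times10^{-3}$ and $10^{-2}$ at $\bar\mu=1$ and $2$, after excluding observables for which the extrapolation is undefined. Our estimator has zero bias for all observables and costs $15\%$ and $41\%$ more at these two points. At $\bar\mu=3$ it is more than ten times cheaper than either of the other unbiased methods.

## IX. Discussion

We have turned hyperbolic extrapolation into a linear estimator that is exact for arbitrary decay curves and any number of Pauli symmetries. Its optimised cost cannot be improved by any protocol of Sec. IV. The essential step is to insert errors that the checks will detect, and to keep the runs in which the hardware cancels their syndrome.

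The optimality statement concerns the worst case over circuits. A particular circuit can be much cheaper to mitigate, for instance when its decay is known to be a single exponential. Methods that use the gates, such as light-cone truncation or Clifford propagation, and methods that add coherent operations lie outside our class.

Like all quasi-probability methods, ours relies on the noise model. Suppose that, for one symmetry, all rates are rescaled so that the true mean count is $\mu+\delta$. The right-hand side of Eq. (1) is then replaced by $e^{-\delta}[\cosh\delta z+(F-1)\sinh\delta z]$. For Eq. (7) we have $F-1=\tanh(\mu z/2)$, so the bias is at most $(1+\tan\frac\mu2)|\delta|+O(\delta^2)$. We have not optimised this sensitivity for large $\mu$, where it may be much greater.

We have determined neither the exact polynomial prefactor in Eq. (13) nor the exact exponent between the two bounds of Eq. (17) for $0<\alpha<1$.

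## Appendix A: Dual Form of the Sampling Cost

The minimum in Eq. (3) is attained. Indeed, the finitely many $p_{\sigma(k)}$ are all positive, so a minimising sequence is bounded in norm and has a coefficientwise convergent subsequence. Each coefficient of Eq. (1) involves finitely many $q_k$, so the limit satisfies Eq. (1). By Fatou's lemma its cost is minimal.

Call a real function $f(n)$ a *witness* if it is bounded, vanishes for $\sigma(n)\ne0$ and has $f(0)=1$. Define

$$
g(k)=\sum_lP_lf(k+l),\qquad \eta(f)=\sup_k\frac{|g(k)|}{\sqrt{p_{\sigma(k)}}} .
$$

Pairing Eq. (1) with $f$ gives $1=e^\mu\sum_kq_kg(k)\le\sqrt{C(q)}\,\eta(f)$. Hence

$$
C^*\ge\eta(f)^{-2}. \tag{A1}
$$

Some witness attains equality. To see this, consider the series $y$ of finite norm with $\Pi y=y$, and define the seminorm

$$
\mathcal N(y)=\inf\{\sqrt{C(q)}:\Pi[qe^w]=y\}.
$$

Taking $q=ye^{-w}$ shows that $\mathcal N(y)\le e^{2\mu}\|y\|$. By the Hahn–Banach theorem there is a linear functional that is bounded in modulus by $\mathcal N$ and equals $\mathcal N(1)=\sqrt{C^*}$ at $y=1$. Being bounded on $\ell^1$, it has the form $\sqrt{C^*}\sum_ny_nf(n)$ for a witness $f$. Evaluating it at $y=\Pi[z^ke^w]$ gives $\sqrt{C^*}\,|g(k)|\le\sqrt{p_{\sigma(k)}}$, as required.

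## Appendix B: Lower Bound for General Protocols

Let $f$ be an optimal witness, put $\eta=(C^*)^{-1/2}$, and fix $0<\delta<1$. We turn $f$ into a family of circuits that are hard to distinguish.

### 1. Normalising the witness

Let $f_{\max}=\sup|f|\ge1$, and choose $n^*$ with $|f(n^*)|\ge(1-\delta)f_{\max}$. Necessarily $\sigma(n^*)=0$. For a cutoff $L$, define

$$
\tilde f(n)=\pm\frac{f(n+n^*)}{f_{\max}}\max\Big(1-\frac{|n|}L,0\Big),
$$

with the sign chosen so that $\tilde f(0)\ge1-\delta$. Then $|\tilde f|\le1$, and $\tilde f$ vanishes unless $\sigma(n)=0$ and $|n|<L$. The cutoff factor changes by at most $|l|/L$ between $k$ and $k+l$, so

$$
\Big|\sum_lP_l\tilde f(k+l)\Big|\le\eta\sqrt{p_{\sigma(k)}}+\frac\mu L . \tag{B1}
$$

### 2. The circuits

For each class $s$, take $M$ data qubits in $|0\rangle$, each subject to an $X$ error of rate $\mu_s/M$. Let $S_i$ be the product of $Z$ over the data qubits of all classes whose $i$th syndrome bit is $1$. The class rates are then the prescribed $\mu_s$.

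After the noise, apply an error-free gate that rotates one extra qubit, controlled on the data, so that its $Z$ expectation value is $\theta\tilde f(n)$. Here $n_s$ is the Hamming weight of the data in class $s$, and $|\theta|<1$ is an unknown parameter. This gate commutes with every $S_i$. Taking $O$ to be $Z$ on the extra qubit gives $\langle O\rangle=\theta\tilde f(0)$.

Any Pauli insertion acts on the data as a pattern of bit flips, with some class counts $k$. The measured syndrome is $\sigma(n)=\sigma(k)+\sigma(l)$. Let $\tilde g$ be the mean of $\tilde f(n)$ for this pattern, and fix $L'>L$.

- If $|k|\le L'$, then $n=k+l$ unless a hardware error hits a flipped qubit or two hardware errors hit the same qubit. This has probability at most $\mu(L'+\mu)/M$. So $\tilde g$ differs from the sum in Eq. (B1) by at most twice that amount.
- If $|k|>L'$, then $\tilde f(n)\ne0$ requires $|l|>L'-L$. Markov's inequality gives $|\tilde g|\le\mu/(L'-L)$.

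Choosing $L$, $L'$ and $M$ large, in this order, we obtain for *every* insertion pattern

$$
|\tilde g|\le(\eta+\delta)\sqrt{p_{\sigma(k)}} . \tag{B2}
$$

### 3. Information gained per run

The distribution of the syndrome does not depend on $\theta$, and $o$ is a fair coin whenever the syndrome is nonzero. A zero syndrome with outcome $o$ has probability $(p+o\theta\tilde g)/2$, where $p=p_{\sigma(k)}$ and $|\tilde g|\le p$. For $|\theta|\le t<1$, the Fisher information of one run is therefore

$$
\frac{\tilde g^2/p}{1-\theta^2\tilde g^2/p^2}\le\frac{(\eta+\delta)^2}{1-t^2}.
$$

By the chain rule, $R$ adaptive runs carry information at most $I=R(\eta+\delta)^2/(1-t^2)$.

We now use the van Trees inequality [19] with the prior $t^{-1}\cos^2(\pi\theta/2t)$ on $[-t,t]$. It states that every estimator of $\theta$, biased or not, has prior-averaged mean square error at least $1/(I+\pi^2/t^2)$. The minimum of this denominator over $t$ is $[(\eta+\delta)\sqrt R+\pi]^2$. Since $\langle O\rangle=\theta\tilde f(0)$, it follows that

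$$
\epsilon\ge\frac{1-\delta}{(\eta+\delta)\sqrt R+\pi}.
$$

Letting $\delta\to0$ proves the lower bound in Eq. (5).

## Appendix C: Cost for One Symmetry

Throughout this appendix, $p_0=e^{-\mu}\cosh\mu$, $p_1=e^{-\mu}\sinh\mu$ and $x=\operatorname{Re}z$.

### 1. Closed form

The Taylor coefficients of $1/\cosh$ and $\tanh$ alternate in sign. This gives the norms $\sec\mu$ and $\tan(\mu/2)$, and hence the upper bounds in Eq. (8).

The function $\tan^2\mu/\tanh\mu$ increases from $0$ to $\infty$ on $(0,\pi/2)$, and decreases from $\infty$ to $0$ on $(\pi/2,\pi)$. So it is at most $1$ on $(0,\mu_1]$ and at least $1$ on $[\mu_1,\mu_2]$.

For the lower bounds, use the witness $f(0)=1$, $f(n)=\rho\cos(\pi n/2)$ for $n\ge1$, with $\rho>0$. We have

$$
\sum_l\frac{\mu^l}{l!}\cos\frac{\pi(k+l)}2=\cos\Big(\mu+\frac{\pi k}2\Big).
$$

Treating $k=0$, even $k\ge2$ and odd $k$ separately gives

$$
e^{\mu/2}\eta(f)=\max\Big\{\frac{|1-\rho(1-\cos\mu)|}{\sqrt{\cosh\mu}},\ \frac{\rho|\cos\mu|}{\sqrt{\cosh\mu}},\ \frac{\rho\sin\mu}{\sqrt{\sinh\mu}}\Big\}.
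$$

For $\mu\le\mu_1$, take $\rho=1$. The maximum is then $\cos\mu/\sqrt{\cosh\mu}$.

For $\mu_1\le\mu\le\mu_2$, put $D=\sqrt{\cosh\mu}+\sqrt{\sinh\mu}\tan(\mu/2)$ and take $\rho=\sqrt{\sinh\mu}/(D\sin\mu)$. The first and third entries equal $1/D$. The second equals $|\cot\mu|\sqrt{\tanh\mu}/D\le1/D$.

In both cases, Eq. (A1) matches the upper bound.

### 2. Upper bound

The series in Eq. (10) converges absolutely on the closed unit disc. On $[-1,1]$ it alternates with decreasing terms, so $-x^2\le h(x)\le0$. Integrating $e^{\mu h}\ge1-\mu x^2$ over $|x|\le(1+\mu)^{-1/2}$ gives

$$
Z\ge\frac4{3\sqrt{1+\mu}} .
$$

Write $q=q^{(\mu)}$, $F=qe^{\mu z}$ and $E=\sqrt{1+\mu}\,e^{2\mu/\pi}$. By Eq. (10), on the unit circle

$$
|F'(z)|=\frac2Z\,e^{2\mu/\pi-\mu|x|}\le\frac32E\,e^{-\mu|x|}.
$$

If $x\le0$, integrate from $-1$ to $z$ along the shorter arc. Its length is at most $\pi/2$ and the integrand is largest in modulus at $z$, so $|F(z)|\le\frac{3\pi}4Ee^{\mu x}$. If $x\ge0$, Eq. (9) gives $|F(z)|\le2+\frac{3\pi}4E$. On the whole circle we therefore have

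$$
|q|\le4.36\,E,\qquad |q'|\le|F'e^{-\mu z}|+\mu|q|\le4.36\,(1+\mu)E .
$$

With $\tau=1+\mu$, the Cauchy–Schwarz inequality and Parseval's identity give

$$
\|q\|^2\le\sum_{k\ge0}\frac1{1+k^2/\tau^2}\ \sum_{k\ge0}\Big(1+\frac{k^2}{\tau^2}\Big)q_k^2\le\Big(1+\frac{\pi\tau}2\Big)\,2\,(4.36E)^2\le100\,\tau E^2 .
$$

This is Eq. (12). Since $C(q)\le e^{2\mu}\|q\|^2$, the upper bound in Eq. (13) follows.

### 3. Lower bound

Let $q$ be any solution of Eq. (6), and put $K=\|q\|$. To control its derivative we shrink the disc slightly. Set $r=\mu/(1+\mu)$, $\nu=r\mu\ge\mu-1$ and

$$
G(z)=q(rz)e^{\nu z}.
$$

Then $G(z)+G(-z)=2$, so $G(0)=1$ and $G'$ is even. Because $kr^k\le r/(1-r)=\mu$ for all $k$, we have $|G'(z)|\le2\mu Ke^{\nu x}$ on the unit circle. Evenness improves this to

$$
|G'(z)|\le2\mu Ke^{-\nu|x|}.
$$

By Eq. (10), $|G'e^{-\nu h}|\le2\mu Ke^{-2\nu/\pi}$ on the circle, and hence throughout the disc by the maximum principle. Since $h\le0$ on $[-1,0]$, the same bound holds for $|G'|$ on that interval. Therefore

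$$
1=G(-1)+\int_{-1}^0G'(x)\,dx\le Ke^{-\nu}+2\mu Ke^{-2\nu/\pi}\le4(1+\mu)Ke^{-2\mu/\pi},
$$

where the last step uses $e^{2/\pi}<2$.

For $\mu\ge1$ we have $p_0\ge p_1>0.43$, so

$$
C(q)\ge0.43\,e^{2\mu}K^2\ge\frac{e^{\kappa\mu}}{100(1+\mu)^2}.
$$

For $\mu\le1$, the same lower bound follows from $C_1\ge1$ and $e^\kappa<27$.

## Appendix D: Cost for Multiple Symmetries

For each $s\ne0$, let $f_s$ be an optimal witness for the one-symmetry problem with rate $\mu_s$. Define

$$
f(n)=(-1)^{n_0}\prod_{s\ne0}f_s(n_s).
$$

This vanishes unless every $n_s$ with $s\neq0$ is even, so it is a witness for the full problem. The counts $l_s$ are independent, and the mean of $(-1)^{l_0}$ is $e^{-2\mu_0}$. Hence

$$
|g(k)|\le e^{-2\mu_0}\prod_{s\ne0}\sqrt{\frac{\Pr[l_s\equiv k_s\ (\mathrm{mod}\ 2)]}{C_1(\mu_s)}}\le\frac{e^{-2\mu_0}\sqrt{p_{\sigma(k)}}}{\prod_{s\ne0}\sqrt{C_1(\mu_s)}} .
$$

The last step holds because agreement of all these parities implies $\sigma(l)=\sigma(k)$. Equation (A1) now gives the lower bound in Eq. (15).

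Suppose the nonzero syndromes are linearly independent. Then $\sigma(l)=\sigma(k)$ is equivalent to agreement of all the parities, so Eqs. (1) and (2) factorise. The product of $e^{-\mu_0z_0}$ with optimal one-symmetry series attains the bound.

## Appendix E: Cost for Uniform Syndromes

Put $\Omega=2^m$. Any nonzero number of random errors has a uniformly distributed syndrome, so

$$
\frac{1-e^{-\mu}}\Omega\le p_\sigma\le e^{-\mu}+\frac1\Omega .
$$

### 1. Lower bound

Let $q$ satisfy Eq. (1), and put $K=\|q\|$. Setting all $z_s=z$, let $B(z)$ be the value of $q$ and $B_0(z)$ the value of $\Pi q$. Then $B(0)=B_0(0)=1$, and both $|B|$ and $|1-B_0|$ are at most $K$ on the unit disc.

Equation (1) specialises to

$$
B_0(z)+\frac{e^{\mu z}-1}\Omega B(z)=1 .
$$

It follows that $|Be^{\mu z}|\le(\Omega+1)K$. On the unit circle we thus have

$$
|B(e^{i\theta})|\le2K\min\big(1,\ \Omega e^{-\mu\cos\theta}\big).
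$$

By Jensen's inequality, $\ln|B(0)|=0$ is at most the mean of $\ln|B|$ over the circle. This gives $K\ge\frac12\exp[\mu\,\phi(\ln\Omega/\mu)]$, and so

$$
C^*\ge\frac{1-e^{-\mu}}{4\Omega}\exp\Big[2\mu+2\mu\,\phi\Big(\frac{\ln\Omega}\mu\Big)\Big].
$$

This proves the lower bound in Eq. (17).

### 2. Upper bound

Now let $B(z)$ be any one-variable series of finite norm with $B(0)=1$, and put $V=\Pi[B(w/\mu)e^w]$. For $j\ge1$, the coefficients of $(w/\mu)^j$ are positive and sum to $1$, and $\Pi$ keeps a fraction $1/\Omega$ of this sum. Hence

$$
\|V-1\|=\frac{\|B(z)e^{\mu z}-1\|}\Omega .
$$

If this is at most $1/2$, the geometric series gives $\|V^{-1}\|\le2$. All monomials of $V^{-1}$ have zero syndrome, so multiplication by it commutes with $\Pi$. Thus $q=B(w/\mu)V^{-1}$ satisfies Eq. (1), and

$$
C^*\le4e^{2\mu}\big(e^{-\mu}+\Omega^{-1}\big)\|B\|^2 . \tag{E1}
$$

For $\Omega\ge2e^\mu$ we may take $B=1$, which gives $C^*\le6e^\mu$.

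In general, fix $0<\beta<\min(\alpha,1)$. The function $\xi-\phi(\beta-\xi)$ is continuous and strictly increasing on $[0,1+\beta]$. It is non-positive at the left end and equals $\beta$ at the right end and beyond. Its root $\xi=\xi(\beta)$ is therefore unique and continuous in $\beta$, with $\xi(1)=0$.

By the definition of $\xi$, the even function

$$
v(\theta)=\min(\xi,\ \beta-\cos\theta)
$$

has mean zero. Write $v=\sum_{j\ge1}v_j\cos j\theta$ and $U(z)=\sum_jv_jz^j$. Since $|v'|\le|\sin\theta|$, we have $\sum_jj^2v_j^2\le1$. So $U$ is continuous on the closed disc, and $U'$ has root-mean-square at most $1$ on the circle.

Take $B=e^{\mu U}$. On the circle, $|B|\le e^{\mu\xi}$ and $|Be^{\mu z}|\le e^{\mu\beta}$. By Cauchy–Schwarz, any series $X$ has $\|X-X(0)\|$ at most $\pi/\sqrt6$ times the root-mean-square of $X'$ on the circle. Therefore

$$
\|B\|\le1+2\mu e^{\mu\xi},\qquad \|Be^{\mu z}-1\|\le3\mu e^{\mu\beta}.
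$$

The second bound is below $\Omega/2$ for large $\mu$, so Eq. (E1) gives

$$
\limsup\frac{\ln C^*}{\mu}\le2-\min(\alpha,1)+2\xi(\beta).
$$

Letting $\beta\uparrow\min(\alpha,1)$ proves the upper bound in Eq. (17). Together with Eq. (4), it also gives the limit $1$ for $\alpha\ge1$.

Finally, $\phi'(y)=-\arccos(y)/\pi$ on $[-1,1]$, so

$$
\phi(\alpha)=\frac{2\sqrt2}{3\pi}(1-\alpha)^{3/2}+O\big((1-\alpha)^{5/2}\big).
$$

We also have $0\le\xi(\alpha)-\phi(\alpha)\le\xi(\alpha)\arccos(\alpha-\xi(\alpha))/\pi$. As $\alpha\to1$, this first gives $\xi(\alpha)=O((1-\alpha)^{3/2})$ and then $\xi(\alpha)-\phi(\alpha)=O((1-\alpha)^2)$. This is the expansion stated in Sec. VII.
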